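\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Cpx{{\mathbf C}}
\newcommand\Cc{{\mathcal C}}
\newcommand\Fc{{\mathcal F}}
\newcommand\Mc{{\mathcal M}}
\newcommand\Nc{{\mathcal N}}
\newcommand\Oc{{\mathcal O}}
\newcommand\Rc{{\mathcal R}}
\newcommand\Tb{{\mathbf T}}
\newcommand\bb{{\mathbf b}}
\newcommand\hb{{\mathbf h}}
\newcommand\cinv{^{\langle-1\rangle}}
\newcommand\eps{\epsilon}
\newcommand\id{{\operatorname{id}}}
\newcommand\diag{\operatorname{diag}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Mul{{\operatorname{Mul}}}

\begin{document}

\title[Transforms for $*$--moments and dual semigroups]{Twisted multiplicativity for $*$--moments and for dual semigroups}
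\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dykema's unsymmetrized T--transform computes the moments of a product of variables
that are free over an algebra $B$, but not its $*$--moments.
We define a two--sided T--transform, which determines all $*$--moments and obeys the same
twisted multiplicativity formula, after a shift by an idempotent.
A companion transform obeys an implicit law that needs no invertibility hypothesis.
Both laws hold for Redheffer products, and we show that every finitely generated dual semigroup
is faithfully represented by such products.
Hence they describe free convolution for every associative operation with neutral element that
is given by noncommutative polynomials.
As an application, we find the transform of the $*$--distribution of free multiplicative
Brownian motion in closed form.
\end{abstract}

\maketitle

\section{Introduction and summary of results}

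Let $B$ be a unital algebra over a field $K$ and let $(A,E)$ be a $B$--valued noncommutative
probability space.
Recall from~\cite{D07} that the moments $E(xb_1x\cdots b_nx)$ of $x\in A$ are the terms of an
element $\Phi_x$ of the algebra $\Mul[[B]]$ of formal multilinear function series.
Besides its product, this algebra has a composition $\circ$, whose identity element is denoted $I$.

Voiculescu~\cite{V87} showed that for $B=\Cpx$ the moments of a product of free variables with
nonzero means are found by multiplying their S--transforms.
Dykema~\cite{D06} discovered that over a noncommutative Banach algebra the formula acquires a twist.
In~\cite{D07} he treated arbitrary $B$ and all moments.
When $E(x)$ is invertible, his unsymmetrized T--transform is the solution $T_x$ of
\begin{equation}\label{eq:Ddef}
(T_x\circ(I\Phi_x))(1+I\Phi_x)=\Phi_x,
\end{equation}
and his main result~\cite[Theorem 7.18]{D07} is that
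\begin{equation}\label{eq:Dyk}
T_{xy}=(T_x\circ(T_y\,I\,T_y^{-1}))\,T_y
\end{equation}
for free $x$ and $y$ with invertible expectations.
Other proofs were given by Ebrahimi-Fard and Gilliers~\cite{EG} and by Speicher~\cite{Sp},
and the resulting group law was studied by Ebrahimi-Fard and Ringeard~\cite{ER}.
A subordination form of~\eqref{eq:Dyk} is in~\cite{BSTV};
for scalar variables of mean zero, see~\cite{RS} and~\cite{AHK}.

These results do not determine $xy$ as an operator.
For that one needs the $*$--moments, namely the joint distribution of $xy$ and $y^*x^*$,
in which the factors occur in opposite orders.
Transforms are known for parts of this distribution.
The scalar R--diagonal case reduces to the S--transform; see~\cite{HL}.
Voiculescu's bi-free partial S--transform~\cite{V16} and its operator--valued version due to
Skoufranis~\cite{Sk} handle two--band moments, which here correspond to the words $(xy)^i(y^*x^*)^j$.
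Burda, Janik and Nowak~\cite{BJN} used planar diagrams to propose a $2\times2$ matrix
multiplication law for eigenvalue densities.
Any single polynomial in free variables can also be treated by linearization and
subordination~\cite{BSS}.
As far as we know, however, no multiplicative transform of the whole $*$--distribution has
been found, even for $B=\Cpx$.

\smallskip
Our first result provides one.
Fix an idempotent $p\in B$ and let $q=1-p$.
For $x$ and $y$ commuting with $p$, put
\begin{equation}\label{eq:stardiag}
x\star y=pxy+qyx.
\end{equation}
We call $x$ {\em regular} if $E(x)$ is invertible and $d\mapsto E(xdx)$ is a bijection of $qBp$.
The {\em two--sided T--transform} of a regular $x$ is the unique series $T_x$ satisfying
\begin{equation}\label{eq:Tdef}
(T_x\circ\Psi_x)(p+pI\Phi_x+q\Phi_x)=q+qI\Phi_x+p\Phi_x,
\end{equation}
where
\begin{equation}\label{eq:Psi}
\Psi_x=(pI+q)\,\Phi_x\,(p-Iq)-pIq.
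\end{equation}
We will show that $T_x$ determines $\Phi_x$ and that, for free regular $x$ and $y$,
\begin{equation}\label{eq:main}
T_{x\star y}=\big(T_x\circ(T_y\,(I+p)\,T_y^{-1}-p)\big)\,T_y
\end{equation}
(Theorem~\ref{thm:T}).
For $p=1$, equations~\eqref{eq:Tdef} and~\eqref{eq:main} are~\eqref{eq:Ddef} and~\eqref{eq:Dyk}.
Over $M_2(B)$ with $p=e_{11}$, we have
\[
\diag(x,x^*)\star\diag(y,y^*)=\diag(xy,(xy)^*),
\]
so~\eqref{eq:main} computes all $*$--moments of $xy$.
If $B=\Cpx$ and $E$ is a state, then $\diag(x,x^*)$ is regular exactly when $E(x)\ne0$,
which is Voiculescu's original hypothesis.
Some twist is now unavoidable even for a scalar trace (Remark~\ref{rem:noncomm}).

Formula~\eqref{eq:main} cannot be extended to all variables (Remark~\ref{rem:haar}),
but it has an implicit form that can.
The operation~\eqref{eq:stardiag} is a special case of Redheffer's star product~\cite{Re},
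which is defined also for elements that do not commute with $p$.
Let $H_x=\Phi_x(1+I\Phi_x)^{-1}$.
With no invertibility hypothesis, we will show that
\begin{equation}\label{eq:mainH}
H_{x\star y}=h_1\star h_2,\qquad h_1=H_x\circ(h_2\star I),\qquad h_2=H_y\circ(I\star h_1),
\end{equation}
where the last two equations have a unique solution, found by iteration (Theorem~\ref{thm:H}).
For $p=1$, this is a formal version of the subordination equations of~\cite{BSTV}.

We prove~\eqref{eq:main} and~\eqref{eq:mainH} more generally for power series $x$ and $y$ in a
parameter, of which only the constant terms need commute with $p$.
In this generality, \eqref{eq:main} also contains the additivity of the unsymmetrized R--transform.
In fact it covers much more.
Voiculescu~\cite{Vd} observed that free convolution can be defined on any dual group,
and the same definition applies to dual semigroups.
These include all associative operations on $k$--tuples that are given by noncommutative
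polynomials and have a neutral element.
We will show that, on any finitely generated dual semigroup, the operation becomes a
Redheffer product of finite matrices (Theorem~\ref{thm:rep}).
Consequently, \eqref{eq:mainH} describes the $B$--valued free convolution of arbitrary
distributions on it, and~\eqref{eq:main} holds on a semigroup containing all distributions that
are invertible under convolution (Theorem~\ref{thm:dual}).

Finally, \eqref{eq:main} lends itself to explicit computation.
The $*$--moments of Biane's free multiplicative Brownian motion are known to satisfy a recursive
system of differential equations; see~\cite{Ke}.
We will show that at time $v$ they are all encoded by
\[
\exp\big(v(p+pIp+qIq)\big)\,\exp\big(-v(I+p)\big)\in\Mul[[M_2(\Cpx)]],\qquad p=e_{11}.
\]

The paper is arranged as follows.
In~\S\ref{sec:series}, we adjoin a parameter to multilinear function series.
In~\S\ref{sec:red}, we collect properties of the Redheffer product.
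In~\S\ref{sec:H}, we prove~\eqref{eq:mainH}, and in~\S\ref{sec:T} we deduce~\eqref{eq:main}.
In~\S\ref{sec:dual}, we treat dual semigroups.
In~\S\ref{sec:scalar}, we take $B=\Cpx$ and give the application to Brownian motion.

\section{Multilinear function series with a parameter}
\label{sec:series}

All algebras and homomorphisms are unital.
Let $t$ be a central indeterminate.
It can be ignored by a reader who is interested only in $*$--moments.

\begin{defi}
Let $\Mc(A)$ be the set of sequences $\alpha=(\alpha_n)_{n\ge0}$, where
$\alpha_n=\sum_{k\ge0}\alpha_{n,k}t^k$ and each $\alpha_{n,k}:B^n\to A$ is multilinear.
(Thus $\alpha_{0,k}\in A$.)
It is an algebra under
\[
(\alpha\beta)_n(b_1,\ldots,b_n)=\sum_{j=0}^n\alpha_j(b_1,\ldots,b_j)\beta_{n-j}(b_{j+1},\ldots,b_n),
\]
and it contains $A[[t]]$.
We write $\alpha(0)=\alpha_{0,0}$ and $D\alpha=\alpha_{1,0}$.
Let $\Mc_m$ be the ideal of those $\alpha$ with $\alpha_{n,k}=0$ whenever $n+k<m$.
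For a subalgebra $A'\supseteq B$, let $\Mc(A')$ consist of the series with values in $A'$,
and let $\Mc_m(B)=\Mc_m\cap\Mc(B)$.
The series $I$ has $I_{1,0}=\id_B$ and no other terms.
For $\beta\in\Mc_1(B)$, we put
\[
(\alpha\circ\beta)_n(b_1,\ldots,b_n)=\sum_{j\ge0}\;
\sum_{\substack{n_1,\ldots,n_j\ge0\\ n_1+\cdots+n_j=n}}
\alpha_j\big(\beta_{n_1}(b_1,\ldots,b_{n_1}),\ldots,\beta_{n_j}(b_{n-n_j+1},\ldots,b_n)\big).
\]
This converges $t$--adically, because $\beta_0\in tB[[t]]$.
\end{defi}

The series in $\Mc(B)$ that do not involve $t$ form $\Mul[[B]]$.
Linear maps, such as $E$, act on a series through its values.
The algebra $\Mc(A)$ is complete for the filtration $(\Mc_m)$, so $\alpha$ is invertible if and
only if $\alpha(0)$ is.
As in~\cite[Proposition 2.3]{D07}, composition is associative with identity $I$,
and $\alpha\mapsto\alpha\circ\beta$ is an algebra endomorphism.
This endomorphism fixes $A[[t]]$ and commutes with $E$.
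Directly from the definition, $D(\alpha\circ\beta)=D\alpha\,D\beta$, and
\begin{equation}\label{eq:lin}
\alpha\circ\beta-\alpha\circ\beta'\equiv D\alpha(\beta-\beta')\pmod{\Mc_{m+1}}
\end{equation}
whenever $\beta,\beta'\in\Mc_1(B)$ and $\beta-\beta'\in\Mc_m$, $m\ge1$.

\begin{prop}\label{prop:series}
{\rm(i)} A series $\beta\in\Mc_1(B)$ has an inverse $\beta\cinv$ under composition if and only
if $D\beta$ is bijective.

{\rm(ii)} If $A_1$ and $A_2$ are free over $B$, then $\Mc(A_1)$ and $\Mc(A_2)$ are free over $\Mc(B)$.
\end{prop}
\begin{proof}
In~(i), necessity follows from the chain rule.
If $D\beta$ is bijective, then by~\eqref{eq:lin} the map
$\gamma\mapsto\gamma-(D\beta)^{-1}(\beta\circ\gamma-I)$ is a strict contraction of $\Mc_1(B)$.
Its fixed point is a right inverse of $\beta$.
This in turn has a right inverse, which must be $\beta$.

For~(ii), each value of an alternating product of centered series is a finite sum of
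alternating products of centered elements of $A_1$ and $A_2$.
\end{proof}

\section{The Redheffer product}
\label{sec:red}

The product below comes from scattering theory~\cite{Re}, as does its relation to the ordinary
product of transfer matrices.
We prove what we will use.

Let $\Rc$ be a ring with an idempotent $p$, and put $q=1-p$ and $J=p-q$.
Subscripts will denote corners: $x_{11}=pxp$, $x_{12}=pxq$, $x_{21}=qxp$, $x_{22}=qxq$.
Entries of matrices will be denoted by superscripts.

\begin{defi}
Let $x,y\in\Rc$ and suppose $\rho=(1-y_{12}x_{21})^{-1}$ exists.
Then so does $\rho'=(1-x_{21}y_{12})^{-1}$, and the {\em Redheffer product} is
\begin{equation}\label{eq:star}
\begin{split}
x\star y={}&x_{11}\rho\,y_{11}+(x_{12}+x_{11}\rho\,y_{12}x_{22})\\
&+(y_{21}+y_{22}\rho'x_{21}y_{11})+y_{22}\rho'x_{22}.
\end{split}
\end{equation}
The {\em graph} of $x$ is
\[
\Gamma(x)=\{(l,r)\in\Rc^2\mid pl+qr=x(pr+ql)\}=\{((px+q)u,(p+qx)u)\mid u\in\Rc\}.
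\]
\end{defi}

Clearly $\Gamma(x)$ determines $x$.
If $x$ and $y$ commute with $p$, then~\eqref{eq:star} is~\eqref{eq:stardiag}.

\begin{lemma}\label{lem:graph}
If $x\star y$ is defined, then $(l,r)\in\Gamma(x\star y)$ if and only if there is $k$ with
$(l,k)\in\Gamma(x)$ and $(k,r)\in\Gamma(y)$.
\end{lemma}
\begin{proof}
Let $u=pr+ql$.
The conditions on $k$ are
\[
pk=y_{11}u+y_{12}k,\quad qk=x_{21}k+x_{22}u,\quad pl=x_{11}k+x_{12}u,\quad qr=y_{21}u+y_{22}k.
\]
The first two have the unique solution $pk=\rho(y_{11}+y_{12}x_{22})u$,
$qk=\rho'(x_{21}y_{11}+x_{22})u$.
The last two then say $pl+qr=(x\star y)u$.
\end{proof}

From now on, $p\in B$ is fixed and $\Rc=\Mc(A)$.

\begin{defi}
A series $x\in\Mc(A)$ is {\em admissible} if $x(0)$ commutes with $p$.
\end{defi}

For admissible $x$ and $y$ the product $x\star y$ is defined, and
\begin{equation}\label{eq:const}
(x\star y)(0)=p\,x(0)y(0)+q\,y(0)x(0).
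\end{equation}
By Lemma~\ref{lem:graph}, the admissible series form a monoid under $\star$, with identity $1$.
If one factor lies in $\Mc_1$, then so does the product.
Let
\[
N=\begin{pmatrix}0&p\\q&0\end{pmatrix},\qquad
\iota=\begin{pmatrix}q\\p\end{pmatrix},\qquad
\pi=\begin{pmatrix}p&q\end{pmatrix},\qquad
\bb=N+\iota I\pi=\begin{pmatrix}I_{21}&p+I_{22}\\q+I_{11}&I_{12}\end{pmatrix}.
\]
We will use that
\begin{equation}\label{eq:NN}
N\diag(c_1,c_2)N=0\quad\text{if $c_1$ and $c_2$ commute with $p$.}
\end{equation}

\begin{lemma}\label{lem:forms}
Let $x$ and $y$ be admissible, let $z=x\star y$ and let $S=\diag(x,y)$.
Then $1-\bb S$ is invertible and
\begin{align}
z&=x_{12}+(q+x_{11})\,y(1-x_{21}y)^{-1}(p+x_{22}),\label{eq:formA}\\
z&=y_{21}+(p+y_{22})\,x(1-y_{12}x)^{-1}(q+y_{11}),\label{eq:formB}\\
z(1-Iz)^{-1}&=\pi S(1-\bb S)^{-1}\iota.\label{eq:formC}
\end{align}
\end{lemma}
\begin{proof}
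Expanding the geometric series, the four corners of $y(1-x_{21}y)^{-1}$ are
\[
\rho y_{11},\qquad\rho y_{12},\qquad y_{21}+y_{22}\rho'x_{21}y_{11},\qquad y_{22}\rho'.
\]
This gives~\eqref{eq:formA}, and~\eqref{eq:formB} is symmetric to it.

By~\eqref{eq:NN}, $1-NS$, $1-SN$ and $1-\bb S$ are invertible.
Let $Z=S(1-NS)^{-1}$.
In the notation of Lemma~\ref{lem:graph}, let $o$ be the column with entries $pl+qk$ and $pk+qr$.
The conditions on $k$ read $o=S(No+\iota u)$, so $o=Z\iota u$.
Since $\pi o=pl+qr$, we get $z=\pi Z\iota$.
Now $1-\bb S=(1-\iota I\pi Z)(1-NS)$, and hence
\[
\pi S(1-\bb S)^{-1}\iota=\pi Z(1-\iota I\pi Z)^{-1}\iota=\pi Z\iota\,(1-I\pi Z\iota)^{-1}.\qedhere
\]
\end{proof}

\begin{defi}
Let $\mathcal G$ be the set of admissible $h\in\Mc(B)$ with $h(0)$ invertible.
For $h\in\mathcal G$ and $\omega\in\Mc_1(B)$, put
\[
\hat h=(ph+q)(p+qh)^{-1},\qquad\psi(\omega)=\omega(1-\omega)^{-1}J.
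\]
\end{defi}

\begin{lemma}\label{lem:hat}
{\rm(i)} The map $h\mapsto\hat h$ is an involution of $\mathcal G$, and
$(h_1\star h_2)\,\hat{}=\hat h_1\hat h_2$.

{\rm(ii)} For $\omega\in\Mc_1(B)$, the graph $\Gamma(\omega)$ consists of the pairs $(l,r)$ with
$r=(p+\psi(\omega))(r-l)$.

{\rm(iii)} For $h\in\mathcal G$ and $\omega\in\Mc_1(B)$,
\[
p+\psi(h\star\omega)=\hat h\,(p+\psi(\omega\star h))\,\hat h^{-1}.
\]
\end{lemma}
\begin{proof}
We have $\hat h(0)=ph(0)+qh(0)^{-1}$, so $\hat h\in\mathcal G$.
The identities $p+q\hat h=(p+qh)^{-1}$ and $p\hat h+q=h(p+qh)^{-1}$ show that the map is an involution.
Since $\Gamma(h)=\{(\hat hr,r)\mid r\in\Rc\}$, Lemma~\ref{lem:graph} gives the rest of~(i).

If $l=(p\omega+q)u$ and $r=(p+q\omega)u$, then $r-l=J(1-\omega)u$.
This is an arbitrary element of $\Rc$, and
$r=(p+q\omega)(1-\omega)^{-1}J(r-l)=(p+\psi(\omega))(r-l)$.
This proves~(ii).

By Lemma~\ref{lem:graph}, $\Gamma(h\star\omega)$ and $\Gamma(\omega\star h)$ consist of the pairs
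$(\hat hl,r)$ and $(l,\hat h^{-1}r)$, respectively, for $(l,r)\in\Gamma(\omega)$.
Thus $\Gamma(h\star\omega)=\hat h\,\Gamma(\omega\star h)$, and~(iii) follows from~(ii).
\end{proof}

The operations $\star$, $\hat{\ }$ and $\psi$ are built from sums, products, inverses and $p$.
Therefore, they commute with $\alpha\mapsto\alpha\circ\beta$.
We will use this without further mention.

\section{The H--transform}
\label{sec:H}

In this section and the next, a {\em random variable} is an admissible element of $A[[t]]$.
Two of them are {\em free} if their coefficients lie in free subalgebras $A_1,A_2\supseteq B$.

\begin{defi}
For a random variable $x$, let
\[
\Phi_x=E(x(1-Ix)^{-1}),\qquad H_x=\Phi_x(1+I\Phi_x)^{-1},\qquad m_x=E(x(0)).
\]
\end{defi}

Thus $\Phi_{x,n}(b_1,\ldots,b_n)=E(xb_1x\cdots b_nx)$.
The series $H_x$ is the generating series of the Boolean cumulants.
It is admissible, with $H_x(0)=m_x$, and it determines the moments by $\Phi_x=H_x(1-IH_x)^{-1}$.
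It is the unique element of $\Mc(B)$ satisfying
\begin{equation}\label{eq:center}
E\big((x-H_x)(1-Ix)^{-1}\big)=0.
\end{equation}
If $g=(1-I)^{-1}I$, then $1-I(1+x)=(1-I)(1-gx)$, so~\eqref{eq:center} yields
\begin{equation}\label{eq:shift}
H_{1+x}=1+H_x\circ g.
\end{equation}

\begin{lemma}\label{lem:fix}
For any random variables $x$ and $y$, there is a unique pair of admissible series
$h_1,h_2\in\Mc(B)$ such that
\begin{equation}\label{eq:fix}
h_1=H_x\circ(h_2\star I),\qquad h_2=H_y\circ(I\star h_1).
\end{equation}
\end{lemma}
\begin{proof}
Any solution has $h_2(0)=m_y$.
It suffices to show that
\[
F(h)=H_y\circ\big(I\star(H_x\circ(h\star I))\big)
\]
is a strict contraction of $\{h\in\Mc(B)\mid h(0)=m_y\}$.
Let us change $h$ by $\delta\in\Mc_m$, $m\ge1$, and compute modulo $\Mc_{m+1}$.
By~\eqref{eq:formB}, $h\star I$ changes by $p\delta q$.
By~\eqref{eq:lin}, $H_x\circ(h\star I)$ changes by $\delta'=DH_x(p\delta q)$.
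Now $DH_x(b)=E(x(0)bx(0))-m_xbm_x$ maps $pBq$ into itself, so $q\delta'p=0$.
By~\eqref{eq:formA}, $I\star(H_x\circ(h\star I))$ changes by $q\delta'p$.
Hence it does not change, and neither does $F(h)$.
\end{proof}

The next proof linearizes $x\star y$ and then expands a resolvent in centered terms,
a device that we take from Haagerup~\cite{Ha}.

\begin{thm}\label{thm:H}
Let $x$ and $y$ be free random variables and let $h_1,h_2$ solve~\eqref{eq:fix}.
Then
\[
H_{x\star y}=h_1\star h_2.
\]
\end{thm}
\begin{proof}
Write $x_1=x$, $x_2=y$, $\omega_1=h_2\star I$, $\omega_2=I\star h_1$ and $\delta_i=x_i-h_i$.
Let
\[
S=\diag(x_1,x_2),\quad\hb=\diag(h_1,h_2),\quad\delta=S-\hb,\quad G=(1-\bb\hb)^{-1}\bb.
\]
By~\eqref{eq:NN}, $G(0)=N$.
The first column of the identity $G=\bb(1+\hb G)$ reads
\begin{align*}
G^{11}&=I_{21}(1+h_1G^{11})+(p+I_{22})h_2G^{21},\\
G^{21}&=(q+I_{11})(1+h_1G^{11})+I_{12}h_2G^{21}.
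\end{align*}
Eliminating $G^{21}$ and using~\eqref{eq:formB}, we get $G^{11}=\omega_1(1+h_1G^{11})$.
In the same way, the second column and~\eqref{eq:formA} give $G^{22}=\omega_2(1+h_2G^{22})$.
Thus $(1-\omega_ih_i)G^{ii}=\omega_i$, and so
$1-\omega_ix_i=(1-\omega_ih_i)(1-G^{ii}\delta_i)$.
It follows that
\[
\tau_i:=\delta_i(1-G^{ii}\delta_i)^{-1}=(x_i-h_i)(1-\omega_ix_i)^{-1}(1-\omega_ih_i).
\]
We have $\tau_i\in\Mc(A_i)$.
Composing~\eqref{eq:center} with $\omega_i$ shows $E(\tau_i)=0$.

Let $\tau=\diag(\tau_1,\tau_2)$ and let $G^d$ and $G^o$ be the diagonal and off--diagonal parts of $G$.
Then $1-G\delta=(1-G^o\tau)(1-G^d\delta)$, so
\[
\delta(1-G\delta)^{-1}=\tau(1-G^o\tau)^{-1}=\sum_{k\ge0}\tau(G^o\tau)^k.
\]
The sum converges because $(G^o\tau)(0)=N\tau(0)$ has square zero, by~\eqref{eq:NN}.
Each nonzero entry of each term is an alternating product of centered elements of $\Mc(A_1)$
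and $\Mc(A_2)$.
By Proposition~\ref{prop:series}(ii), the sum has expectation zero.
Since $1-\bb S=(1-\bb\hb)(1-G\delta)$, we obtain $E((S-\hb)(1-\bb S)^{-1})=0$.

Hence $Y=E(S(1-\bb S)^{-1})$ satisfies $Y=\hb(1+\bb Y)$, which means $Y=\hb(1-\bb\hb)^{-1}$.
Applying~\eqref{eq:formC} to $S$ and then to $\hb$, we find
\[
\Phi_{x\star y}=\pi Y\iota=h(1-Ih)^{-1},\qquad h=h_1\star h_2.
\]
Therefore, $H_{x\star y}=h$.
\end{proof}

\section{The two--sided T--transform}
\label{sec:T}

\begin{defi}
For a random variable $x$, let $\Psi_x=\psi(I\star H_x)\in\Mc_1(B)$ and let
\[
\theta_x:qBp\to qBp,\qquad\theta_x(d)=E(x(0)\,d\,x(0)).
\]
We say $x$ is {\em regular} if $m_x$ is invertible and $\theta_x$ is bijective.
\end{defi}

If $x$ and $y$ are free, then $E(a_1a_2)=E(a_1)E(a_2)$ and $E(a_2a_1a_2')=E(a_2E(a_1)a_2')$ for
$a_1\in A_1$ and $a_2,a_2'\in A_2$.
So~\eqref{eq:const} gives
\begin{equation}\label{eq:mtheta}
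m_{x\star y}=p\,m_xm_y+q\,m_ym_x,\qquad\theta_{x\star y}=\theta_y\theta_x.
\end{equation}
In particular, $x\star y$ is regular if $x$ and $y$ are.

\begin{lemma}\label{lem:Psi}
The series $\Psi_x$ is given by~\eqref{eq:Psi}.
It is invertible under composition if and only if $x$ is regular.
\end{lemma}
\begin{proof}
Let $u=(1-IH_x)^{-1}(p-Iq)$ and $o=H_xu=\Phi_x(p-Iq)$, so that $u-p=I(o-q)$.
Put $r=pu+qo$ and $k=po+qu$.
These equations say that $(k,r)\in\Gamma(H_x)$ and $(r-1,k)\in\Gamma(I)$.
By Lemmas~\ref{lem:graph} and~\ref{lem:hat}(ii),
\[
p+\Psi_x=r=(pI+q)o+p-pIq,
\]
which is~\eqref{eq:Psi}.
From~\eqref{eq:Psi} we read off
\begin{equation}\label{eq:DPsi}
D\Psi_x(b)=b_{11}m_x-b_{12}+\theta_x(b_{21})-m_xb_{22}.
\end{equation}
This map preserves the four corners, and it is bijective exactly when $x$ is regular.
Now use Proposition~\ref{prop:series}(i).
\end{proof}

\begin{defi}
The {\em two--sided T--transform} of a regular random variable $x$ is
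\[
T_x=\hat H_x\circ\Psi_x\cinv\in\mathcal G.
\]
We also put $U_x=T_x(I+p)T_x^{-1}-p$, which lies in $\Mc_1(B)$.
\end{defi}

Multiplying $(T_x\circ\Psi_x)(p+qH_x)=pH_x+q$ on the right by $1+I\Phi_x$ shows that this
definition is equivalent to~\eqref{eq:Tdef}.

\begin{prop}\label{prop:faithful}
The transform $T=T_x$ determines all moments of $x$.
Explicitly,
\begin{equation}\label{eq:recover}
H_x=\hat T\circ\beta\cinv,\qquad\text{where}\quad
\beta=\Psi_x\cinv=\big(IJ(1+IJ)^{-1}\big)\star(T^{-1})\,\hat{}\;.
\end{equation}
\end{prop}
\begin{proof}
Let $\beta=\Psi_x\cinv$.
By Lemma~\ref{lem:hat}(i), $H_x\circ\beta=\hat T$.
Hence $I=\Psi_x\circ\beta=\psi(\beta\star\hat T)$, so $\beta\star\hat T=IJ(1+IJ)^{-1}$.
By Lemma~\ref{lem:hat}(i) again, $(T^{-1})\,\hat{}$ is the inverse of $\hat T$ under $\star$.
\end{proof}

\begin{thm}\label{thm:T}
Let $x$ and $y$ be free, regular random variables.
Then $x\star y$ is regular and
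\[
T_{x\star y}=\big(T_x\circ(T_y\,(I+p)\,T_y^{-1}-p)\big)\,T_y.
\]
\end{thm}
\begin{proof}
Let $z=x\star y$, which is regular by~\eqref{eq:mtheta}.
Let $h_1,h_2\in\mathcal G$ solve~\eqref{eq:fix}, and put $\omega_1=h_2\star I$ and $\omega_2=I\star h_1$.
By Theorem~\ref{thm:H},
\[
\Psi_z=\psi(I\star h_1\star h_2)=\psi(\omega_2\star h_2)=\Psi_y\circ\omega_2.
\]
Therefore, $T_y\circ\Psi_z=\hat H_y\circ\omega_2=\hat h_2$.
Next, $\omega_1\star h_1=h_2\star I\star h_1=h_2\star\omega_2$, so Lemma~\ref{lem:hat}(iii) gives
\[
\Psi_x\circ\omega_1=\psi(h_2\star\omega_2)=\hat h_2(\Psi_z+p)\hat h_2^{-1}-p=U_y\circ\Psi_z.
\]
Therefore, $T_x\circ U_y\circ\Psi_z=\hat H_x\circ\omega_1=\hat h_1$.
Combining these, we get
\[
\big((T_x\circ U_y)\,T_y\big)\circ\Psi_z=\hat h_1\hat h_2=(h_1\star h_2)\,\hat{}
=\hat H_z=T_z\circ\Psi_z.
\]
It remains to compose with $\Psi_z\cinv$.
\end{proof}

Recall that freeness of $A_1,A_2$ over $B$ implies freeness of $M_n(A_1),M_n(A_2)$ over $M_n(B)$.
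Moreover, the $M_n(B)$--valued moments of a matrix determine the joint $B$--valued moments of its
entries, as one sees by taking multiples of matrix units as arguments.
Thus, Theorems~\ref{thm:H} and~\ref{thm:T} and Proposition~\ref{prop:faithful} have the following
special case.

\begin{cor}\label{cor:star}
Let $\{x,x'\}$ and $\{y,y'\}$ be free over $B$.
Work over $M_2(B)$ with $p=e_{11}$, and put
\[
X=\diag(x,x'),\qquad Y=\diag(y,y'),\qquad Z=\diag(xy,y'x').
\]
Then $H_Z$ determines the joint distribution of $xy$ and $y'x'$, and it is obtained from $H_X$
and $H_Y$ by~\eqref{eq:mainH}.
If $E(x)$, $E(x')$, $E(y)$ and $E(y')$ are invertible and the maps $b\mapsto E(x'bx)$ and
$b\mapsto E(y'by)$ are bijections of $B$, then $T_Z$ also determines this joint distribution, and
\[
T_Z=\big(T_X\circ(T_Y\,(I+p)\,T_Y^{-1}-p)\big)\,T_Y.
\]
In particular, with $x'=x^*$ and $y'=y^*$, these formulas give all $*$--moments of $xy$.
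\end{cor}

\begin{example}
Over $M_2(B)$ with $p=e_{11}$, let $X_a=1+ta\,e_{12}$ for $a\in A$.
This is regular, and $X_a\star X_{a'}=X_{a+a'}$.
By~\eqref{eq:shift}, $H_{X_a}=\hat H_{X_a}=1+he_{12}$, where $h=H_{ta}\circ g^{21}$.
By~\eqref{eq:Psi}, the $(2,1)$ entry of $\Psi_{X_a}$ is that of
$H_{X_a}(1-IH_{X_a})^{-1}$, namely $(1-g^{21}h)^{-1}g^{21}$.
The unsymmetrized R--transform is characterized by $R_a\circ((1-IH_a)^{-1}I)=H_a$;
see~\cite[Lemma 6.9]{D07}.
Hence
\[
T_{X_a}=1+(R_{ta}\circ I^{21})\,e_{12}.
\]
Conjugation by such a matrix does not change the $(2,1)$ entry.
So in this case, Theorem~\ref{thm:T} is the additivity of the R--transform.
\end{example}

\begin{remark}\label{rem:haar}
Some hypothesis is needed in Theorem~\ref{thm:T}.
Let $B=\Cpx$, let $u$ be a Haar unitary and let $|\lambda|=1$, $\lambda\ne1$.
The transform of $\diag(\lambda,\bar\lambda)$ is the constant $\lambda$, while $\lambda u$ and $u$
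have the same $*$--distribution.
If~\eqref{eq:main} held for some series $T$ assigned to this $*$--distribution, we would get
$T=\lambda T$.
Then $T=0$, which is not invertible.
Theorem~\ref{thm:H} does apply to $u$.
\end{remark}

\section{Dual semigroups}
\label{sec:dual}

We write $*$ for the free product of unital $K$--algebras.
The following is the algebraic form of Voiculescu's notion~\cite{Vd}, with the antipode omitted;
see also~\cite{BH}.

\begin{defi}
A {\em dual semigroup} is an algebra $\Cc$ with homomorphisms $\Delta:\Cc\to\Cc*\Cc$ and
$\eps:\Cc\to K$ such that
\[
(\Delta*\id)\Delta=(\id*\Delta)\Delta,\qquad(\eps*\id)\Delta=\id=(\id*\eps)\Delta.
\]
For every algebra $A$, the set $\Hom(\Cc,A)$ is then a monoid with product
$g_1g_2=(g_1*g_2)\Delta$ and identity $\eps$.
The {\em distribution} of $g\in\Hom(\Cc,A)$ is the collection of all
$E(g(c_0)b_1g(c_1)\cdots b_ng(c_n))$.
We say $g_1$ and $g_2$ are {\em free} if their ranges are free over $B$.
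The distribution of $g_1g_2$ is then the {\em free convolution} of their distributions.
\end{defi}

Taking $\Cc$ to be a free algebra, we get every associative operation on $k$--tuples that is given
by noncommutative polynomials and has a neutral element in $K^k$.
Examples are the sum, the product, the operation of Corollary~\ref{cor:star} and the composition
of maps $a\mapsto xax'+c$.

We will prove an analogue of the fact that affine algebraic monoids are linear.
The idea is to read an iterated coproduct as a walk back and forth among the factors, and to record
the state of the walk each time it crosses a cut.
It is borrowed from the theory of two--way automata~\cite{Sh} and from the realization of a
noncommutative series by its left quotients~\cite{Sch}.

Let $C_1$ and $C_2$ be augmented algebras, with augmentation ideals $\bar C_i$.
Then $C_1*C_2$ is the direct sum of $K1$ and the alternating tensor products of the $\bar C_i$.
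It is spanned by {\em reduced words} $a_1\cdots a_m$, whose letters have alternating colors $1$ and $2$.
Let $\Fc^-$ be the span of the words beginning with color $1$, and let $\Fc^+$ be the span of all
other words, including the empty word.
Define linear maps by
\[
\partial^\pm(a_1\cdots a_m)=\sum a_1\cdots a_i\otimes a_{i+1}\cdots a_m.
\]
For $\partial^+$, the sum is over those $i\in\{0,\ldots,m\}$ such that $i=0$ or $a_i$ has color $1$,
and $i=m$ or $a_{i+1}$ has color $2$.
For $\partial^-$, it is over those $i$ with $0<i<m$ such that $a_i$ has color $2$.

\begin{defi}
For a finite set $F\subseteq C_1*C_2$, let $V^\pm(F)$ be the smallest subspace such that
$\partial^\pm F\subseteq(C_1*C_2)\otimes V^\pm(F)$.
\end{defi}

These spaces are finite dimensional, and $V^\pm(F)\subseteq\Fc^\pm$.
If $\Theta=\phi_1*\phi_2$, where the $\phi_i$ are injective homomorphisms of augmented algebras,
then $\Theta$ is injective and $\partial^\pm\Theta=(\Theta\otimes\Theta)\partial^\pm$.
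Consequently,
\begin{equation}\label{eq:nat}
V^\pm(\Theta F)=\Theta V^\pm(F).
\end{equation}

\begin{lemma}\label{lem:three}
Let $F\subseteq C_1*C_2*C_3$ be finite.
Let $V^\pm_{1|23}$ and $V^\pm_{12|3}$ be the spaces $V^\pm(F)$ formed in $C_1*(C_2*C_3)$ and in
$(C_1*C_2)*C_3$, respectively.
Then
\[
V^+_{1|23}+V^-_{12|3}\subseteq C_2\cdot\big(V^+_{12|3}+V^-_{1|23}\big).
\]
\end{lemma}
\begin{proof}
Choose bases of the $\bar C_i$ and expand $f=\sum_wf_ww$ in reduced words in these letters.
For a reduced word $u$, let $u^{-1}f=\sum_vf_{uv}v$, summed over those $v$ for which $uv$ is reduced.
Let $P_i$ be the projection onto the words beginning with color $i$, the empty word being counted
with color $3$.
Letting $f$ range over $F$, the four spaces have these spanning vectors:
\[
\begin{array}{lll}
V^+_{1|23}:&(P_2+P_3)(u^{-1}f),&u\text{ empty or ending in color }1;\\[2pt]
V^-_{12|3}:&(P_1+P_2)(u^{-1}f),&u\text{ ending in color }3;\\[2pt]
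V^+_{12|3}:&P_3(u^{-1}f),&u\text{ empty or ending in color }1\text{ or }2;\\[2pt]
V^-_{1|23}:&P_1(u^{-1}f),&u\text{ ending in color }2\text{ or }3.
\end{array}
\]
The $P_3$ term of the first row occurs in the third row, and the $P_1$ term of the second row
occurs in the fourth.
If $u$ does not end in color $2$, then
\[
P_2(u^{-1}f)=\sum_aa\,(P_3+P_1)\big((ua)^{-1}f\big),
\]
where $a$ runs through the basis of $\bar C_2$.
This lies in $C_2\cdot(V^+_{12|3}+V^-_{1|23})$.
\end{proof}

\begin{thm}\label{thm:rep}
Let $\Cc$ be a dual semigroup and let $F\subseteq\Cc$ be finite.
There are $n\ge1$, a diagonal idempotent $p\in M_n(K)$ and $\sigma\in M_n(\Cc[t])$ such that
\begin{enumerate}
\item[(i)] $\sigma(0)$ commutes with $p$, and $\eps(\sigma)=1$;
\item[(ii)] $F$ lies in the span of the coefficients of the entries of $\sigma$;
\item[(iii)] $(g_1g_2)(\sigma)=g_1(\sigma)\star g_2(\sigma)$ for all algebras $A$ and all
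$g_1,g_2\in\Hom(\Cc,A)$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume $1\in F$.
Let $V^\pm=V^\pm(\Delta F)\subseteq\Cc*\Cc$.
Let $v$ be a column of length $n$ listing a basis of $V^+$ followed by a basis of $V^-$, and let
$p$ be the diagonal idempotent that selects the first group.
For $a,c\in\Hom(\Cc,A)$, write $v(a,c)=(a*c)(v)$.
We regard columns as square matrices with one nonzero column, so that Lemma~\ref{lem:graph}
applies to them.

{\em Step 1: a matrix $s$.}
The map $\Delta$ is injective and preserves augmentations.
Apply Lemma~\ref{lem:three} to the set $(\id*\Delta)\Delta F=(\Delta*\id)\Delta F$.
By~\eqref{eq:nat}, $V^\pm_{1|23}=(\id*\Delta)V^\pm$ and $V^\pm_{12|3}=(\Delta*\id)V^\pm$.
Hence there is $s\in M_n(\Cc)$ such that
\begin{equation}\label{eq:scatter}
p\,v(a,gc)+q\,v(ag,c)=g(s)\,\big(p\,v(ag,c)+q\,v(a,gc)\big)
\end{equation}
when $a,g,c$ are the three embeddings of $\Cc$ in $\Cc*\Cc*\Cc$.
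By the universal property, \eqref{eq:scatter} holds for all $a,g,c\in\Hom(\Cc,A)$.
It says that
\[
(v(a,gc),v(ag,c))\in\Gamma(g(s)).
\]
Taking $g=\eps$ gives $v=\eps(s)v$, so $\eps(s)=1$.
In particular, the entries of $s_{12}$ and $s_{21}$ lie in $\bar\Cc=\ker\eps$.

{\em Step 2: nilpotency.}
Let $s^{(1)}$ and $s^{(2)}$ be the two copies of $s$ over $\Cc*\Cc$, and let $e\in K^n$ be the
coefficient of the empty word in $v$.
Since $V^\pm\subseteq\Fc^\pm$, we have $p\,v(a,\eps)=e$ and $q\,v(\eps,c)=0$.
Add the $p$--component of~\eqref{eq:scatter} with $c=\eps$ to the $q$--component with $a=\eps$.
The result is
\begin{equation}\label{eq:strip}
v=s_{11}^{(2)}e+s_{12}^{(2)}v+s_{21}^{(1)}v.
\end{equation}
For $f\in F$, the $\Fc^+$--component of $\Delta f$ lies in $V^+$, and $\eps*\id$ kills $\Fc^-$.
Thus $f\in(\eps*\id)V^+$.
By~\eqref{eq:strip}, $f$ is in the span of the entries of $s_{11}e$.

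Let $\Nc_{ij}=\{\lambda(s_{ij})\mid\lambda:\Cc\to K\text{ linear}\}\subseteq M_n(K)$ and
$\Oc=\Nc_{12}+\Nc_{21}$.
For a row $\xi\in K^n$, let $\ell(\xi)$ be the greatest length of a word occurring in $\xi v$,
with $\ell(0)=-\infty$.
The three terms of~\eqref{eq:strip} involve disjoint sets of words.
Also, $\xi\lambda(s_{12})v$ and $\xi\lambda(s_{21})v$ are obtained from $\xi s_{12}^{(2)}v$ and
$\xi s_{21}^{(1)}v$ by applying $\lambda$ to the first letter.
Therefore, $\ell(\xi\nu)<\ell(\xi)$ for $\xi\ne0$ and $\nu\in\Oc$.
It follows that $\Oc^k=0$ for some $k$.
So $s_{12}^{(2)}s_{21}^{(1)}$ is nilpotent, and $s^{(1)}\star s^{(2)}$ is defined.

{\em Step 3: multiplicativity.}
Let $a,g_1,g_2,c$ be the four embeddings of $\Cc$ in $\Cc*\Cc*\Cc*\Cc$, and let $g=g_1g_2$.
By Step~1,
\[
(v(a,gc),v(ag_1,g_2c))\in\Gamma(g_1(s)),\qquad(v(ag_1,g_2c),v(ag,c))\in\Gamma(g_2(s)).
\]
By Lemma~\ref{lem:graph}, equation~\eqref{eq:scatter} holds also with $g_1(s)\star g_2(s)$ in place
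of $g(s)$.
Both matrices have entries in the free product $C_2$ of the two middle factors.
The algebra $\Cc*C_2*\Cc$ is a free left $C_2$--module on the reduced words that do not begin
with color $2$.
The entries of $p\,v(ag,c)+q\,v(a,gc)$ are combinations of such words.
They are linearly independent over $K$, because $\id*\eps*\id$ sends this column to $v$.
So they are independent over $C_2$, and the two matrices are equal:
\begin{equation}\label{eq:corep}
\Delta(s)=s^{(1)}\star s^{(2)}.
\end{equation}

{\em Step 4: the parameter.}
By~\eqref{eq:corep} and~\eqref{eq:star},
\[
\Delta(s_{12})=s_{12}^{(1)}+\sum_{k\ge0}s_{11}^{(1)}\big(s_{12}^{(2)}s_{21}^{(1)}\big)^k
s_{12}^{(2)}s_{22}^{(1)}.
\]
The $k$th term of the sum involves only words with exactly $k+1$ letters of color $2$.
The words with exactly one such letter span $\Cc\otimes\bar\Cc\otimes\Cc$.
Apply the functional that is $\lambda\otimes\mu\otimes\eps$ there and is zero on all other words.
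We find $\lambda(s_{11})\mu(s_{12})\in\Nc_{12}$, so $\Nc_{11}\Nc_{12}\subseteq\Nc_{12}$.
Symmetrically, $\Nc_{22}\Nc_{21}\subseteq\Nc_{21}$.
Hence the flag
\[
K^n\supseteq\Oc K^n\supseteq\Oc^2K^n\supseteq\cdots\supseteq0
\]
is invariant under $\Nc_{11}$ and $\Nc_{22}$, and in particular under $p=\eps(s_{11})$.

Change to a basis of eigenvectors of $p$ that is adapted to this flag.
Let $k_i$ be the largest $k$ such that the $i$th basis vector lies in $\Oc^kK^n$.
The $(i,j)$ entry of $s$ vanishes unless $k_i\ge k_j$, and that of $s_{12}+s_{21}$ vanishes unless
$k_i>k_j$.
Let $\sigma$ have entries $t^{k_i-k_j}s^{ij}$.
Then~(i) holds, and~(ii) was shown in Step~2.
Finally, $\sigma$ is the conjugate of $s$ by $\diag(t^{k_i})$, which commutes with $p$.
So~(iii) follows from~\eqref{eq:corep}.
\end{proof}

\begin{thm}\label{thm:dual}
Let $\Cc$ be a dual semigroup generated as an algebra by a finite set $F$, and let $n$, $p$ and
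$\sigma$ be as in Theorem~\ref{thm:rep}.
Let $(A,E)$ be any $B$--valued noncommutative probability space.
For $g\in\Hom(\Cc,A)$, regard $X_g=g(\sigma)$ as a random variable over $M_n(B)$.
\begin{enumerate}
\item[(i)] The distribution of $g$ and the series $H_{X_g}$ determine each other.
If $g_1$ and $g_2$ are free, then $H_{X_{g_1g_2}}$ is obtained from $H_{X_{g_1}}$ and $H_{X_{g_2}}$
by~\eqref{eq:mainH}.
\item[(ii)] If $X_g$ is regular, then $T_g:=T_{X_g}$ determines the distribution of $g$.
If $g_1$ and $g_2$ are free and $X_{g_1}$ and $X_{g_2}$ are regular, then so is $X_{g_1g_2}$, and
\[
T_{g_1g_2}=\big(T_{g_1}\circ(T_{g_2}\,(I+p)\,T_{g_2}^{-1}-p)\big)\,T_{g_2}.
\]
\item[(iii)] If the distribution of $g$ is invertible under free convolution, then $X_g$ is regular.
\end{enumerate}
\end{thm}
\begin{proof}
Each entry of $\sigma$ is a power of $t$ times an element of $\Cc$, and these elements generate $\Cc$.
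So $\Phi_{X_g}$ and the distribution of $g$ determine each other.
Since $X_{g_1g_2}=X_{g_1}\star X_{g_2}$, parts~(i) and~(ii) follow from Theorems~\ref{thm:H}
and~\ref{thm:T} and Proposition~\ref{prop:faithful}.

For~(iii), we may take $g'$ free from $g$ such that $gg'$ and $g'g$ have the distribution of $\eps$.
Since $X_\eps=1$, equation~\eqref{eq:mtheta} shows that $m_{X_{g'}}$ and $\theta_{X_{g'}}$ are
two--sided inverses of $m_{X_g}$ and $\theta_{X_g}$.
\end{proof}

\begin{remark}
If $\Cc$ is not finitely generated, one uses the family of these transforms indexed by the finite
subsets of $\Cc$.
The counit is used throughout the proof of Theorem~\ref{thm:rep}, and we make no claim about
operations that have no neutral element.
\end{remark}

\section{The scalar case and an application to Brownian motion}
\label{sec:scalar}

Let $\phi$ be a state on a $*$--algebra $A$.
We work over $M_2(\Cpx)$ with $p=e_{11}$ and without the parameter $t$.
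Since $\phi(x^*x)\ge|\phi(x)|^2$, the variable $\diag(x,x^*)$ is regular if and only if $\phi(x)\ne0$.
In this case, we denote its two--sided T--transform by $\Tb_x$.

\begin{remark}\label{rem:noncomm}
No transform that determines $*$--distributions can be multiplicative with values in a commutative
semigroup, even when $\phi$ is a trace and the means are nonzero.
Indeed, let $e$ be a projection of trace $\alpha\in(0,1)$ and let $y=y^*$ be free from $e$.
Put $w(a)=\phi(a^2a^*a\,a^{*2})$.
Then
\[
w(ey)=\phi(ey\,ey^2ey^2ey),\qquad w(ye)=\phi(ey^2ey\,ey^2ey).
\]
By~\cite[Lecture 14]{NS}, $\phi(ey_1\cdots ey_4)$ is the sum, over the noncrossing partitions
$\varpi$ of four points, of $\alpha^{5-|\varpi|}\kappa_\varpi(y_1,\ldots,y_4)$.
Cumulants of order at most three are symmetric in commuting arguments.
So only the two pairings and the one--block partition contribute to $w(ey)-w(ye)$,
and their contributions cancel at $\alpha=1$.
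This gives
\[
w(ey)-w(ye)=(\alpha^3-\alpha^4)\big(\kappa_2(y,y)\kappa_2(y^2,y^2)-\kappa_2(y,y^2)^2\big),
\]
which is positive if the distribution of $y$ is not supported on two points.
\end{remark}

\begin{thm}\label{thm:clt}
Let $z_1,z_2,\ldots$ be $*$--free and identically $*$--distributed, with
\[
\phi(z_k)=0,\qquad\phi(z_kz_k^*)=\phi(z_k^*z_k)=v,\qquad\phi(z_k^2)=\zeta.
\]
Then $x_n=(1+n^{-1/2}z_1)\cdots(1+n^{-1/2}z_n)$ converges in $*$--distribution, and the transform of
the limit is
\begin{equation}\label{eq:BM}
\Tb=\exp\big(vp+(v+\zeta)pIp+(v+\bar\zeta)qIq\big)\,\exp\big(-v(I+p)\big).
\end{equation}
\end{thm}
\begin{proof}
Fix $m\ge2$ and work modulo $\Mc_m$.
The series then form a finite dimensional algebra, in which the exponentials converge and all our
operations are smooth where defined.

Let $Z=\diag(z_1,z_1^*)$, $\eta=n^{-1/2}$ and
\[
\chi(b)=E(ZbZ)=\zeta b_{11}+vb_{12}+vb_{21}+\bar\zeta b_{22}.
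\]
With $g=(1-I)^{-1}I$, equation~\eqref{eq:shift} gives $H_{1+\eta Z}=1+\eta^2\chi(g)+O(\eta^3)$.
Therefore,
\[
\hat H_{1+\eta Z}=1+\eta^2J\chi(g)+O(\eta^3),\qquad\Psi_{1+\eta Z}=gJ+O(\eta^2).
\]
Let $L(b)=(v+\zeta)b_{11}+(v+\bar\zeta)b_{22}$.
Then $J\chi(bJ)=L(b)-vb$, and so
\[
T_{1+\eta Z}=1+\eta^2\big(L(I)-vI\big)+O(\eta^3).
\]
By Theorem~\ref{thm:T}, multiplying on the left by one more free factor changes a transform $T$ into
\[
T+n^{-1}\big(L(U)-vU\big)T+O(n^{-3/2}),\qquad U=T(I+p)T^{-1}-p.
\]
The error is uniform for $T$ in compact subsets of $\mathcal G$.
This is a consistent Euler scheme on $\mathcal G$ for the differential equation
\begin{equation}\label{eq:ode}
\frac{dT}{dr}=\big(L(U)-vU\big)T,\qquad T|_{r=0}=1.
\end{equation}

Let $Q=vp+L(I)$ and $T=e^{rQ}e^{-rv(I+p)}$.
Then $U+p=e^{rQ}(I+p)e^{-rQ}$.
Since $Q$ commutes with $p$, $I_{11}$ and $I_{22}$, we have $U_{11}=I_{11}$ and $U_{22}=I_{22}$,
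so $L(U)=L(I)$.
Hence
\[
\frac{dT}{dr}=QT-vT(I+p)=\big(Q-v(U+p)\big)T=\big(L(U)-vU\big)T.
\]
Thus $T$ solves~\eqref{eq:ode} on $[0,1]$, and $\Tb_{x_n}$ converges to the series~\eqref{eq:BM}.

The series $\beta$ of~\eqref{eq:recover} therefore also converge.
Their linear parts have an invertible limit, by~\eqref{eq:DPsi}, because $\phi(x_n)=1$ and
$\phi(x_n^*x_n)=(1+v/n)^n\to e^v$.
By~\eqref{eq:recover}, all $*$--moments of $x_n$ converge.
The limit is regular, and by continuity its transform is~\eqref{eq:BM}.
\end{proof}

Let $(c_r)_{r\ge0}$ be a circular Brownian motion.
The free multiplicative Brownian motion is the solution of $db_r=b_r\,dc_r$ with $b_0=1$;
see~\cite{Ke}, and see~\cite{DHH} for its approximation by random walks.

\begin{cor}
For every $v\ge0$,
\[
\Tb_{b_v}=\exp\big(v(p+pIp+qIq)\big)\,\exp\big(-v(I+p)\big).
\]
\end{cor}
\begin{proof}
Take the $z_k$ circular of variance $v$, so that $\zeta=0$.
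Then $x_n$ has the $*$--distribution of the $n$--step Euler approximation to $b_v$.
We use the inequality of Biane and Speicher~\cite{BS}, by which
$\|\int u_r\,dc_r\|^2\le C\int\|u_r\|^2dr$ for adapted $u$ and a universal constant $C$.
It shows that $r\mapsto b_r$ is H\"older continuous of exponent $1/2$ on $[0,v]$.
It then bounds the squared error $\delta_k$ of the approximation after $k$ steps by
$C'n^{-1}(1+\sum_{j<k}\delta_j)$, with $C'$ independent of $n$.
By Gronwall's inequality, $\delta_n=O(n^{-1})$.
Now apply Theorem~\ref{thm:clt}.
\end{proof}

\end{document}
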